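\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem*{rmq}{Remark}
\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{Theorem}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}
\numberwithin{equation}{section}

\newcommand{\BR}{\mathbb R}
\newcommand{\BH}{\mathbb H}
\newcommand{\CA}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\Fc}{\mathfrak c}
\newcommand{\mThu}{\mathfrak m^\Sigma_{Thu}}
\newcommand{\hThu}{\widehat{\mathfrak m}^\Sigma_{Thu}}
\newcommand{\seg}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Map}{Map}

\begin{document}

\title{Counting arcs with figure-eight curves}
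\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Trin's theorem on the convergence of counting measures for arcs of the same type. We show that every arc lies within a uniformly bounded distance of one half of a figure-eight curve, for a norm inducing the topology of geodesic currents. The theorem for arcs then follows directly from the one for curves.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a compact connected oriented surface of genus $g$ with $r$ boundary components. We assume throughout that $\chi(\Sigma)<0$ and that $\Sigma$ is not a pair of pants, and we put $N=6g-6+2r$. Mirzakhani \cite{Mir1,Mir2} showed that an orbit of the mapping class group $\Map(\Sigma)$ contains asymptotically a constant times $L^N$ multicurves of hyperbolic length at most $L$. Erlandsson and Souto \cite{ES} strengthened this to a statement about measures: once rescaled, the counting measure on the orbit converges on the space of geodesic currents to a multiple of the Thurston measure $\mThu$.

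Suppose from now on that $r>0$, so that $\Map(\Sigma)$ also acts on the set $\CA_m(\Sigma)$ of weighted multiarcs. Bell \cite{Bell} obtained the analogue of Mirzakhani's count for arcs, and Trin \cite{Trin} obtained the analogue of the convergence of measures. In her setting a multiarc $\alpha$ is doubled to a multicurve $\widehat\alpha$ in the double $D\Sigma$, and one studies the measures
\begin{equation}\label{nu}
\nu^\Gamma_{\alpha_0,L}=\frac1{L^N}\sum_{\alpha\in\Gamma\cdot\alpha_0}\delta_{\frac1L\widehat\alpha}
\end{equation}
on the space $\CC(D\Sigma)$ of geodesic currents of $D\Sigma$. Our purpose is to give a short proof of her main result, \cite[Theorem 4.6]{Trin}.

\begin{named}{Theorem \ref{Main}}
For every $\alpha_0\in\CA_m(\Sigma)$ and every finite index subgroup $\Gamma$ of $\Map(\Sigma)$ there is $\Fc^\Gamma_{g,r}(\alpha_0)>0$ such that
\[
\lim_{L\to\infty}\nu^\Gamma_{\alpha_0,L}=\Fc^\Gamma_{g,r}(\alpha_0)\cdot\hThu
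\]
in the weak* topology on Radon measures on $\CC(D\Sigma)$. Here $\hThu$ is the image of $\mThu$ under the doubling map.
\end{named}

The proof in \cite{Trin} begins with a counting theorem for intersection numbers, which uses Scott's separability theorem \cite{Scott}. It then extracts limit points of the measures \eqref{nu}, determines their support, and identifies them by means of the Lindenstrauss--Mirzakhani classification \cite{LM} and Masur's ergodicity theorem \cite{Masur}. The convergence theorem for curves is used along the way, in \cite[Lemma 4.5]{Trin}.

We keep the theorem for curves (Theorem \ref{curves} below) and replace all the other steps by one estimate in the hyperbolic plane. To an arc $\alpha$ we attach a figure-eight curve $\gamma_\alpha$. Viewing both as measures on the bundle of tangent lines, we prove that
\[
\|\gamma_\alpha-2\alpha\|\le C
\]
for a norm which induces the topology of currents, with $C$ independent of $\alpha$. After division by $L$, the error tends to zero uniformly over the whole orbit. The counting measures for arcs and for curves therefore have the same limit, up to a multiplicity.

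\begin{rmq}
The idea of counting arcs through an equivariant finite-to-one map to curves is Bell's \cite{Bell}, and our argument for the finiteness of the fibres is his. He compares the lengths of an arc and of the third cuff of an immersed pair of pants, a curve which also appears in \cite{BPT}. Trin compares their intersection numbers, and Sasaki \cite{Sasaki} uses a similar map to count subgroups. Replacing an orbit by a nearby one without changing the limit of the counting measures is an idea of Erlandsson and Souto \cite{ES2}. What we add is the comparison in norm. We also reverse one of the two boundary loops in Bell's curve. This makes the curve cross the arc, and the comparison then needs no formula for hexagons.
\end{rmq}

Section 2 fixes the notation for currents and introduces the norm. The estimate is proved in Section 3, and Theorem \ref{Main} in Section 4. Section 5, which is not needed for the main theorem, recovers Trin's count of arcs with respect to general length functions.

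\section{Geodesic currents}

We collect here the results that we use without proof. General references for currents are \cite{AL,Bon,ES}.

\subsection{Background}

Let $X$ be a compact hyperbolic surface, possibly with geodesic boundary. The space $\CC(X)$ of \emph{geodesic currents} consists of the $\pi_1(X)$-invariant Radon measures on the set of complete unoriented geodesics of $\widetilde X$, with the weak* topology. A \emph{curve} is an unoriented free homotopy class which is neither trivial nor peripheral. A \emph{weighted multicurve} is a finite sum of curves with positive real coefficients. We regard it as a current, so the $n$-th power of a curve is $n$ times that curve.

Let $PTX$ be the compact space of lines tangent to $X$, with the Sasaki metric. For a finite signed measure $\mu$ on $PTX$, the Kantorovich--Rubinstein norm is
\[
\|\mu\|=\sup\Big\{\Big|\int u\,d\mu\Big| \ :\ u\colon PTX\to[-1,1]\text{ is $1$-Lipschitz}\Big\}.
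\]
The norm of a positive measure is its total mass. We use two standard facts.
\begin{enumerate}
\item Taking the product with arc length along geodesics identifies $\CC(X)$, linearly and homeomorphically, with a weak* closed cone of finite positive measures on $PTX$. A closed geodesic corresponds to the arc length measure on its tangent lines \cite{AL,Bon}.
\item On the finite positive measures on a compact metric space, $\|\cdot\|$ induces the weak* topology \cite[Theorem 8.3.2]{Bog}.
\end{enumerate}
Thus $\|\mu-\mu'\|$ is a distance defining the topology of $\CC(X)$, the sets $\{\mu\in\CC(X):\|\mu\|\le M\}$ are compact, and the norm of a weighted multicurve is its length.

Fix a hyperbolic metric with geodesic boundary on $\Sigma$. The Thurston measure $\mThu$ is a Radon measure on $\CC(\Sigma)$, carried by the space $\ML(\Sigma)$ of measured laminations, and it satisfies $\mThu(tU)=t^N\mThu(U)$. The following theorem about closed curves is our only deep input.

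\begin{theo}[Erlandsson--Souto]\label{curves}
For every non-zero weighted multicurve $\gamma_0$ of $\Sigma$ and every finite index subgroup $\Gamma$ of $\Map(\Sigma)$ there is $\Fc^\Gamma_{g,r}(\gamma_0)>0$ such that
\[
\lim_{L\to\infty}\frac1{L^N}\sum_{\gamma\in\Gamma\cdot\gamma_0}\delta_{\frac1L\gamma}=\Fc^\Gamma_{g,r}(\gamma_0)\cdot\mThu
\]
in the weak* topology on Radon measures on $\CC(\Sigma)$, that is, against continuous functions with compact support.
\end{theo}

This is \cite[Theorem 8.1]{ES}, in the form for finite index subgroups given in the same chapter and used in \cite{Trin}. See also the comments following \cite[Theorem 1.2]{ES3}.

\subsection{Doubling the surface}

An \emph{arc} is an unoriented homotopy class of paths in $\Sigma$ whose endpoints are free to move in $\partial\Sigma$, and which cannot be homotoped into $\partial\Sigma$. It need not be simple. A \emph{weighted multiarc} is a non-empty finite sum of arcs with positive real coefficients. Each arc has a unique geodesic representative orthogonal to $\partial\Sigma$, and only finitely many arcs have length below a given bound. The weights are the same along a $\Map(\Sigma)$-orbit of multiarcs, so such an orbit also has only finitely many elements of length below a given bound.

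The double $D\Sigma$ is a closed hyperbolic surface. It contains $\Sigma$ and has an isometric involution $\sigma$ exchanging $\Sigma$ with its mirror image. From now on all norms are taken on $PT(D\Sigma)$. For a signed measure $\mu$ on this space put
\[
\widehat\mu=\mu+\sigma_*\mu,\qquad\text{so that}\qquad\|\widehat\mu\|\le2\|\mu\|.
\]
We identify an arc with the arc length measure on the tangent lines of its orthogeodesic, and extend this linearly to multiarcs. Then $\widehat\alpha$ is precisely the current of the doubled multicurve. On currents of $\Sigma$ the same formula gives the doubling map $\CC(\Sigma)\to\CC(D\Sigma)$. This map is continuous, and it is proper because it doubles the mass. The pushforward of $\mThu$ by it is the Radon measure $\hThu$.

\section{Comparing arcs with curves}

Identify the universal cover of $D\Sigma$ with $\BH^2$. For $x,y\in\BH^2$, let $\seg xy$ be the projection to $PT(D\Sigma)$ of the arc length measure on the tangent lines of the segment $[x,y]$. We first record a form of the classical fact that geodesic segments with nearby endpoints are exponentially close.

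\begin{lem}\label{segments}
If $d(y,y')\le R$, then $\|\seg xy-\seg x{y'}\|\le R+2\pi\sinh R$ for every $x\in\BH^2$.
\end{lem}

\begin{proof}
We may assume that $\ell=d(x,y)\le d(x,y')$. Let $\theta\in[0,\pi]$ be the angle between the two segments at $x$, and let $y''$ be the point of $[x,y']$ at distance $\ell$ from $x$. Then $d(y'',y')\le R$, so $d(y,y'')\le2R$, and the isosceles triangle $xyy''$ gives
\[
\sin(\theta/2)\sinh\ell=\sinh\big(d(y,y'')/2\big)\le\sinh R.
\]
Under rotation about $x$ at unit angular speed, a radial tangent line at distance $t$ from $x$ moves with Sasaki speed $(\sinh^2t+\cosh^2t)^{1/2}\le e^t$. So the tangent lines to $[x,y]$ and $[x,y'']$ at distance $t$ from $x$ are at most $\theta e^t$ apart. Since $\theta\le\pi\sin(\theta/2)$ and $e^\ell-1\le2\sinh\ell$, we get
\[
\|\seg xy-\seg x{y''}\|\le\int_0^\ell\theta e^t\,dt\le2\pi\sin(\theta/2)\sinh\ell\le2\pi\sinh R.
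\]
The remaining piece $\seg{y''}{y'}$ has mass at most $R$.
\end{proof}

We now define the curve attached to an arc $\alpha$. The universal cover $\widetilde\Sigma$ is a convex subset of $\BH^2$ bounded by disjoint geodesics. A lift of $\alpha$ is the common perpendicular $[x_1,x_2]$ of two of these, $A_1\ni x_1$ and $A_2\ni x_2$. Let $a_i\in\pi_1(\Sigma)$ be the generator of the stabiliser of $A_i$ which translates in the direction of the boundary orientation. We define
\[
\gamma_\alpha=\text{the unoriented free homotopy class of }a_2a_1^{-1}.
\]
In other words, $\gamma_\alpha$ runs along $\alpha$, goes once around the boundary in the positive direction, returns along $\alpha$, and goes once around the boundary in the negative direction. Changing the lift conjugates $a_2a_1^{-1}$, and exchanging the two ends inverts it, so $\gamma_\alpha$ is well defined. The description is topological, so $\gamma_{\phi\cdot\alpha}=\phi\cdot\gamma_\alpha$ for all $\phi\in\Map(\Sigma)$.

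\begin{propo}\label{estimate}
There is a constant $C$, depending only on the metric of $\Sigma$, such that for every arc $\alpha$ the class $\gamma_\alpha$ is neither trivial nor peripheral and
\[
\|\gamma_\alpha-2\alpha\|\le C.
\]
\end{propo}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=2.9,every node/.style={font=\small}]
\draw[gray] (0,0) circle (1);
\draw (-1,0)--(1,0);
\foreach \t in {0,180}{
\begin{scope}[rotate=\t]
\draw[thick] (41.41:1) arc (131.41:228.59:0.882);
\draw (96.62:1) arc (186.62:284.50:0.871);
\draw[very thick,red] (0,0)--(0.451,0);
\draw[very thick,blue] (0,0)--(0.257,0.375);
\draw[very thick,blue,dashed] (0,0)--(0.257,-0.375);
\fill (0.451,0) circle (0.014);
\fill (0.257,0.375) circle (0.014);
\fill (0.257,-0.375) circle (0.014);
\end{scope}}
\node at (1.08,0) {$\Lambda$};
\node at (0.84,-0.73) {$A_2$};
\node at (-0.84,0.73) {$A_1$};
\node at (1.07,0.28) {$P_2$};
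\node at (-1.07,-0.28) {$P_1$};
\node at (0.55,-0.08) {$x_2$};
\node at (-0.55,0.08) {$x_1$};
\node at (0.31,0.45) {$p_2$};
\node at (-0.31,-0.45) {$p_1$};
\node at (0.36,-0.44) {$\rho p_2$};
\node at (-0.36,0.44) {$\rho p_1$};
\node at (0,0.13) {$z$};
\end{tikzpicture}
\caption{The segment $[x_1,x_2]$ projects to $\alpha$. The segments $[p_1,p_2]$ and $[\rho p_1,\rho p_2]$ project to the two halves of $\gamma_\alpha$.}
\label{picture}
\end{figure}

\begin{proof}
Let $\Lambda$ be the complete geodesic through $x_1$ and $x_2$, and let $P_i$ be the perpendicular bisector of $[x_i,a_ix_i]$; see Figure \ref{picture}. If $\rho$ and $\rho_i$ are the reflections in $\Lambda$ and $P_i$, then
\[
a_i=\rho_i\rho,\qquad\text{hence}\qquad a_2a_1^{-1}=\rho_2\rho_1.
\]
Both $P_i$ and $\Lambda$ are perpendicular to $A_i$, so they are ultraparallel. Since $\widetilde\Sigma$ lies to the left of both $A_1$ and $A_2$, the points $a_1x_1$ and $a_2x_2$ are on opposite sides of $\Lambda$. Thus $\Lambda$ separates $P_1$ from $P_2$. These two geodesics therefore have a common perpendicular $[p_1,p_2]$, with $p_i\in P_i$, which crosses $\Lambda$ at a point $z$.

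It follows that $a_2a_1^{-1}=\rho_2\rho_1$ is a non-trivial translation along the line through $p_1$ and $p_2$, and that it sends $p_1$ to $\rho_2p_1$. This line is not a boundary component of $\widetilde\Sigma$. Indeed, it meets $\Lambda$, and the only boundary components meeting $\Lambda$ are $A_1$ and $A_2$. Neither of them is preserved by $a_2a_1^{-1}$, because $a_2A_1\ne A_1$ and $a_1A_2\ne A_2$. So $\gamma_\alpha$ is not peripheral.

The geodesic $\gamma_\alpha$ is the projection of $[p_1,p_2]\cup[p_2,\rho_2p_1]$. As $\rho_2=a_2\rho$ fixes $p_2$, the second segment is the image of $[\rho p_2,\rho p_1]$ under the deck transformation $a_2$. Hence
\begin{equation}\label{halves}
\gamma_\alpha=\seg{p_1}{p_2}+\seg{\rho p_1}{\rho p_2},\qquad\text{while}\qquad\alpha=\seg{x_1}{x_2}.
\end{equation}

The point $p_i$ is the orthogonal projection of $z\in\Lambda$ to $P_i$. Since $\Lambda$ and $P_i$ are ultraparallel, the projection of the whole of $\Lambda$ to $P_i$ is bounded. Moreover, the triple $(\Lambda,P_i,x_i)$ is determined up to isometry by $d(x_i,a_ix_i)$, which is the length of one of the $r$ boundary components of $\Sigma$. So there is $R$, independent of $\alpha$, such that
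\[
d(x_i,\rho p_i)=d(x_i,p_i)\le R\qquad(i=1,2),
\]
where the equality holds because $\rho$ fixes $x_i$. Applying Lemma \ref{segments} once at each end shows that each of the two halves of $\gamma_\alpha$ in \eqref{halves} is within $2(R+2\pi\sinh R)$ of $\alpha$. We take $C=4(R+2\pi\sinh R)$.
\end{proof}

\section{Proof of the main theorem}

\begin{theo}\label{Main}
Let $\Sigma$ be a compact connected oriented surface with non-empty boundary and $\chi(\Sigma)<0$, other than a pair of pants. For every $\alpha_0\in\CA_m(\Sigma)$ and every finite index subgroup $\Gamma$ of $\Map(\Sigma)$ there is $\Fc^\Gamma_{g,r}(\alpha_0)>0$ such that
\[
\lim_{L\to\infty}\nu^\Gamma_{\alpha_0,L}=\Fc^\Gamma_{g,r}(\alpha_0)\cdot\hThu
\]
in the weak* topology on Radon measures on $\CC(D\Sigma)$.
\end{theo}

\begin{proof}
To a weighted multiarc $\alpha=\sum_jw_j\alpha_j$ associate the weighted multicurve
\[
J(\alpha)=\tfrac12\sum_jw_j\gamma_{\alpha_j}.
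\]
The map $J$ is equivariant. The sum of the weights is constant on $\Gamma\cdot\alpha_0$, so Proposition \ref{estimate} gives, with $K=C\sum_jw_j$,
\begin{equation}\label{close}
\big\|\widehat\alpha-\widehat{J(\alpha)}\big\|\le K\qquad\text{for all }\alpha\in\Gamma\cdot\alpha_0.
\end{equation}
In particular, the multiarcs in a fibre of $J\colon\Gamma\cdot\alpha_0\to\Gamma\cdot J(\alpha_0)$ have bounded length, so the fibres are finite. By equivariance they all have the same cardinality $k\ge1$. Pushing Theorem \ref{curves} forward by the doubling map, which is continuous and proper, we obtain
\begin{equation}\label{eta}
\eta_L:=\frac1{L^N}\sum_{\alpha\in\Gamma\cdot\alpha_0}\delta_{\frac1L\widehat{J(\alpha)}}
=\frac k{L^N}\sum_{\gamma\in\Gamma\cdot J(\alpha_0)}\delta_{\frac1L\widehat\gamma}
\ \xrightarrow[L\to\infty]{}\ k\,\Fc^\Gamma_{g,r}(J(\alpha_0))\cdot\hThu.
\end{equation}

Let $f$ be a continuous function on $\CC(D\Sigma)$ with compact support, and choose $M$ such that $f$ vanishes outside $\{\|\cdot\|\le M\}$. The function $f$ is uniformly continuous for $\|\cdot\|$; let $\omega$ be its modulus of continuity. Take $L\ge K$ and $\alpha\in\Gamma\cdot\alpha_0$. By \eqref{close}, the values of $f$ at $\frac1L\widehat\alpha$ and at $\frac1L\widehat{J(\alpha)}$ differ by at most $\omega(K/L)$, and both values are zero unless $\|\frac1L\widehat{J(\alpha)}\|\le M+1$. Summing over $\alpha$ gives
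\[
\Big|\int f\,d\nu^\Gamma_{\alpha_0,L}-\int f\,d\eta_L\Big|\le\omega(K/L)\cdot\eta_L\big(\{\|\cdot\|\le M+1\}\big).
\]
As $L\to\infty$ the first factor tends to $0$. The second stays bounded by \eqref{eta}, because the set is compact. Hence $\nu^\Gamma_{\alpha_0,L}$ has the same limit as $\eta_L$, and the theorem holds with
\[
\Fc^\Gamma_{g,r}(\alpha_0)=k\,\Fc^\Gamma_{g,r}(J(\alpha_0))>0.\qedhere
\]
\end{proof}

\begin{rmq}
The limit determines the constant, which is therefore the one found in \cite{Trin}.
\end{rmq}

\section{Application to counting problems}

We finish by recovering \cite[Corollary 5.1]{Trin}; to get the normalisation used there, apply the statement below to $F/2$. For functions such as the intersection number with the double of a filling curve of $\Sigma$, the set $\{F\le1\}$ is not compact in $\CC(D\Sigma)$. The bound \eqref{close} also shows that no mass escapes to infinity in this set.

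\begin{cor}\label{counting}
Let $\alpha_0$ and $\Gamma$ be as in Theorem \ref{Main}. Let $F\colon\CC(D\Sigma)\to\BR$ be continuous and homogeneous, with $F(\widehat\mu)>0$ for every non-zero $\mu\in\CC(\Sigma)$. Then
\[
\lim_{L\to\infty}\frac{\#\{\alpha\in\Gamma\cdot\alpha_0: F(\widehat\alpha)\le L\}}{L^N}
=\Fc^\Gamma_{g,r}(\alpha_0)\cdot\mThu\big(\{\lambda\in\ML(\Sigma):F(\widehat\lambda)\le1\}\big).
\]
\end{cor}

\begin{proof}
By compactness and homogeneity there is $\varepsilon>0$ with $F(\widehat\mu)\ge2\varepsilon\|\widehat\mu\|$ for all $\mu\in\CC(\Sigma)$. For $\alpha\in\Gamma\cdot\alpha_0$ put $t=\|\widehat\alpha\|$. By \eqref{close}, the current $\frac1t\widehat\alpha$ is within $K/t$ of $\frac1t\widehat{J(\alpha)}$, where $F$ is at least $2\varepsilon(1-K/t)$. Since $F$ is uniformly continuous on $\{\|\cdot\|\le2\}$, we get $F(\widehat\alpha)\ge\varepsilon\|\widehat\alpha\|$ once $t$ is large, that is, for all but finitely many $\alpha$.

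Consider the compact set $B=\{F\le1\}\cap\{\|\cdot\|\le1/\varepsilon\}$. By the above, the number to be estimated differs from $L^N\nu^\Gamma_{\alpha_0,L}(B)$ by a bounded amount, and $\hThu(B)=\mThu(\{\lambda:F(\widehat\lambda)\le1\})$. The boundary of $B$ is covered by the two sets $B\cap\{F=1\}$ and $B\cap\{\|\cdot\|=1/\varepsilon\}$. Each is null for $\hThu$, because its dilates by the factors in $[1,2]$ are pairwise disjoint, have at least the same measure, and lie in a compact set. Theorem \ref{Main} and the portmanteau theorem now give $\nu^\Gamma_{\alpha_0,L}(B)\to\Fc^\Gamma_{g,r}(\alpha_0)\cdot\hThu(B)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} J. Aramayona and C. J. Leininger, \emph{Hyperbolic structures on surfaces and geodesic currents}, in: Algorithmic and geometric topics around free groups and automorphisms, Birkh\"auser, 2017, 111--149.

\bibitem{BPT} A. Basmajian, H. Parlier and S. P. Tan, \emph{Prime orthogeodesics, concave cores and families of identities on hyperbolic surfaces}, arXiv:2006.04872.

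\bibitem{Bell} N. Bell, \emph{Counting arcs on hyperbolic surfaces}, Groups Geom. Dyn. \textbf{17} (2023), 459--478.

\bibitem{Bog} V. I. Bogachev, \emph{Measure theory}, Vol. II, Springer, 2007.

\bibitem{Bon} F. Bonahon, \emph{Bouts des vari\'et\'es hyperboliques de dimension 3}, Ann. of Math. \textbf{124} (1986), 71--158.

\bibitem{ES2} V. Erlandsson and J. Souto, \emph{Counting curves in hyperbolic surfaces}, Geom. Funct. Anal. \textbf{26} (2016), 729--777.

\bibitem{ES3} V. Erlandsson and J. Souto, \emph{Counting curves on orbifolds}, arXiv:2012.14018.

\bibitem{ES} V. Erlandsson and J. Souto, \emph{Mirzakhani's curve counting and geodesic currents}, Progress in Mathematics 345, Birkh\"auser, 2022.

\bibitem{LM} E. Lindenstrauss and M. Mirzakhani, \emph{Ergodic theory of the space of measured laminations}, Int. Math. Res. Not. (2008), Art. ID rnm126.

\bibitem{Masur} H. Masur, \emph{Ergodic actions of the mapping class group}, Proc. Amer. Math. Soc. \textbf{94} (1985), 455--459.

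\bibitem{Mir1} M. Mirzakhani, \emph{Growth of the number of simple closed geodesics on hyperbolic surfaces}, Ann. of Math. \textbf{168} (2008), 97--125.

\bibitem{Mir2} M. Mirzakhani, \emph{Counting mapping class group orbits on hyperbolic surfaces}, arXiv:1601.03342.

\bibitem{Sasaki} D. Sasaki, \emph{Counting subgroups via Mirzakhani's curve counting}, arXiv:2409.08109.

\bibitem{Scott} P. Scott, \emph{Subgroups of surface groups are almost geometric}, J. London Math. Soc. \textbf{17} (1978), 555--565.

\bibitem{Trin} M. Trin, \emph{Counting arcs of the same type}, arXiv:2306.07573 (2023).

\end{thebibliography}

\end{document}
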